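\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
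\DeclareMathOperator{\topdeg}{end}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}

\title[The growth of Hilbert coefficients]{The growth of Hilbert coefficients of Cohen-Macaulay rings and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D40. Secondary: 13A30, 13H10, 13H15, 13D45, 14B05}
\keywords{Hilbert coefficient, multiplicity, tangent cone, Castelnuovo-Mumford regularity, rational singularity, complete intersection}

\begin{document}

\begin{abstract}
Srinivas and Trivedi proved that the Hilbert coefficients $e_i$ of a Cohen-Macaulay local ring are bounded by a power of its multiplicity $e$. The exponents in the known bounds, for $e_i$ and for the regularity of the tangent cone, grow factorially. We show that the optimal exponents grow exponentially. In every characteristic we prove $|e_i| \leq 5(ie^2)^{2^{i-1}}$, and we construct rings where $|e_i|$ has order at least $e^{c\,2^{i/2}}$ for an absolute constant $c > 0$. Similar statements hold for the regularity.

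The examples can be chosen to have rational singularities, or to be complete intersections of bounded codimension. On the other hand, if a ring and the blowup of its maximal ideal both have rational singularities, then all the Hilbert coefficients are bounded linearly in $e$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Hilbert function of a Cohen-Macaulay local ring $(R,\m)$ is the Hilbert function of its tangent cone $\gr_\m(R)$, and that graded ring can be very far from Cohen-Macaulay. Nevertheless, Srinivas and Trivedi \cite{SrinivasTrivedi} proved that only finitely many Hilbert functions occur once the dimension $d$ and the multiplicity $e$ are fixed. They did so by bounding the Hilbert coefficients $e_i(R)$, and the point at which the Hilbert function becomes polynomial, in terms of $d$ and $e$.

The bounds have since been improved and extended to other ideals and filtrations, see for instance \cite{Trivedi,RossiTrungValla,Linh,DungHoa} and the book \cite{RossiValla}. Those of Rossi, Trung and Valla \cite{RossiTrungValla} are powers of $e$, with exponent roughly $3(d-1)!$ for the Castelnuovo-Mumford regularity of $\gr_\m(R)$ and roughly $3 \cdot i!$ for $|e_i(R)|$. The first two coefficients are well understood \cite{Kirby,DungEliasHoa}. For the higher ones, to our knowledge, all general upper bounds have factorial exponents, while no example has ruled out exponents that are linear in $i$. This leaves the following question.

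\begin{question*}
How fast must the exponents in the theorem of Srinivas and Trivedi grow? Do much better bounds hold for mild singularities?
\end{question*}

There are reasons for optimism about the second part. By a theorem of Artin \cite{Artin}, a rational surface singularity has Hilbert function $n \mapsto en+1$, the simplest one possible.

We first show that factorial exponents are not needed.

\begin{theoremA}[Theorem \ref{thm.upper}]
Suppose $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d \geq 1$ and $I$ is an $\m$-primary ideal of multiplicity $e$. Then
\[
\reg \gr_I(R) \leq (2de^2)^{2^{d-1}} \qquad \text{and} \qquad |e_i(I)| \leq 5\,(ie^2)^{2^{i-1}} \quad \text{for } 1 \leq i \leq d.
\]
\end{theoremA}

Our main result is that exponential exponents are needed, even for the maximal ideal and even when the singularities are mild.

\begin{theoremB}[Theorems \ref{thm.lower} and \ref{thm.ci}]
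Fix a field $k$ and an integer $i \geq 9$, and set $n = \lfloor (i-9)/2 \rfloor$. There is a constant $C$, depending only on $i$, such that the following hold for every integer $\delta \geq 1$.
\begin{enumerate}[(a)]
\item There are Cohen-Macaulay local domains $R$ and $R'$, essentially of finite type over $k$, of dimension $i+99$ and multiplicity at most $C\delta^3$, such that
\[
\max\{|e_i(R)|, |e_i(R')|\} \geq \delta^{2^n} \quad \text{and} \quad \max\{\reg \gr_\m(R), \reg \gr_{\m'}(R')\} \geq \delta^{2^n}.
\]
If $k$ has characteristic zero, then $R$ and $R'$ have rational singularities.
\item If $k$ is infinite, there is a local complete intersection $R$ over $k$, of dimension $i$, codimension at most $17$ and multiplicity at most $C\delta^{17}$, such that $|e_i(R)| \geq \delta^{2^n}$.
\end{enumerate}
\end{theoremB}

Together these answer the question. Let $\alpha_i$ be the infimum of the real numbers $\alpha \geq 0$ such that $|e_i(R)|/e(R)^\alpha$ is bounded on Cohen-Macaulay local rings of dimension at least $i$. Define $\rho_d$ in the same way, using $\reg \gr_\m(R)$ and rings of dimension $d$.

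\begin{corollaryC}[Corollary \ref{cor.exponents}]
For $i \geq 9$ and $d \geq 108$ we have
\[
\tfrac13\, 2^{\lfloor (i-9)/2 \rfloor} \leq \alpha_i \leq 2^i \qquad \text{and} \qquad \tfrac13\, 2^{\lfloor (d-108)/2 \rfloor} \leq \rho_d \leq 2^d.
\]
The lower bounds remain true if one considers only rational singularities over $\mathbb{C}$.
\end{corollaryC}

In particular, neither $|e_i|$ nor the regularity is bounded by a power of $e$ whose exponent is polynomial in the dimension, whatever constant factor depending on the dimension is allowed. We do not determine the exact base of the exponential growth, which lies between $\sqrt2$ and $2$. We have not tried to optimize the constants $9$, $17$ and $99$.

The large coefficients in Theorem B are caused by the singularities of the blowup. A standard duality argument gives the following contrast.

\begin{theoremD}[Theorem \ref{thm.linear}]
Suppose $(R,\m)$ is a local ring of dimension $d \geq 1$, essentially of finite type over a field of characteristic zero, and $I$ is $\m$-primary. If $R$ and the blowup of $I$ both have rational singularities, then $|e_i(I)| \leq 8^d e_0(I)$ for $0 \leq i \leq d$.
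\end{theoremD}

\subsection{The methods and their sources}

The factorial in the earlier bounds comes from estimating, at each step of an induction on dimension, the length of a torsion module by a value of the whole Hilbert function. For ideals in polynomial rings, Caviglia and Sbarra \cite{CavigliaSbarra} instead compare each torsion module with the previous one, so that each step only squares the bound. Chardin, Fall and Nagel \cite{ChardinFallNagel} extended this to modules. Their method requires control of the degrees in a presentation, which we do not have for the tangent cone. We therefore express the tangent cone in terms of two modules whose presentations are controlled by the reduction number.

The proof of Theorem B has three steps.
\begin{enumerate}
\item We construct a small matrix of linear forms whose cokernel has a cyclic submodule of dimension one and very large multiplicity. This is a module version of the counting construction of Mayr and Meyer \cite{MayrMeyer} (see also \cite{BayerStillman}). As in the work of Yap \cite{Yap}, each squaring costs two variables.
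\item We realize this submodule as $\fa'/\fa$, where $\fa \subseteq \fa'$ are ideals with $17$ generators whose higher powers all agree. Encoding a matrix in an ideal with few generators is an idea that goes back to Burch and Kohn \cite{Burch,Kohn}. The agreement of the powers comes from the standard example of an ideal that differs from its Ratliff-Rush closure \cite{RatliffRush}.
\item We attach to each of the two ideals a rational singularity whose multiplicity is small and whose Hilbert series records the powers of the ideal. The two Hilbert series then differ by an explicit term.
\end{enumerate}
The closest precedent for this strategy is the work of McCullough and Peeva \cite{McCulloughPeeva}, who transferred the Mayr-Meyer examples to graded domains of small multiplicity. Their rings are not Cohen-Macaulay. Indeed, a Cohen-Macaulay standard graded ring has regularity less than its multiplicity, so the behavior in Theorem B requires rings that are not homogeneous.

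\section{Background}

All rings are commutative and Noetherian. We write $\ell$ for length and $\mu$ for the minimal number of generators. For a graded module $M$ whose components have finite length, $H_M(t) = \sum_n \ell(M_n)t^n$ is its Hilbert series, and $\topdeg M = \sup\{n \mid M_n \neq 0\}$.

\subsection{Hilbert coefficients}

Suppose $(R,\m)$ is local of dimension $d$ and $I$ is $\m$-primary. There is a polynomial $h_I(t)$ such that
\begin{equation}\label{eq.hpoly}
H_{\gr_I(R)}(t) = \frac{h_I(t)}{(1-t)^d}, \qquad \text{or equivalently} \qquad \sum_{n \geq 1} \ell(R/I^n)\,t^n = \frac{t\,h_I(t)}{(1-t)^{d+1}}.
\end{equation}
The \emph{Hilbert coefficient} $e_i(I)$ is the coefficient of $(t-1)^i$ in the Taylor expansion of $h_I$ at $1$. Thus, for $n \gg 0$,
\[
\ell(R/I^{n+1}) = \sum_{i=0}^d (-1)^i e_i(I)\binom{n+d-i}{d-i}.
\]
When $I = \m$ we write $h_R$, $e_i(R)$ and $e(R) = e_0(R)$.

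If $R$ is Cohen-Macaulay of positive dimension with infinite residue field, then a general element $x \in I$ is a superficial nonzerodivisor, and
\begin{equation}\label{eq.superficial}
e_i(I) = e_i(I/xR) \quad \text{for } 0 \leq i \leq d-1,
\end{equation}
see \cite[Chapter 1]{RossiValla}.

\subsection{Regularity}

Let $A = A_0[T_1,\dots,T_d]$ be a standard graded polynomial ring over an Artinian local ring, and let $M$ be a finitely generated graded $A$-module. Its \emph{regularity} is $\reg M = \max_j \{\topdeg H^j_{A_+}(M) + j\}$. We use the following standard facts, see \cite[Chapter 8]{BCRV} and \cite{ChardinFallNagel}.
\begin{enumerate}[(R1)]
\item The Koszul homology $H_p(T_1,\dots,T_d;M)$ vanishes in degrees greater than $\reg M + p$.
\item If $T$ is a linear form and $0:_M T$ has finite length, then $\reg M \leq \max\{\topdeg H^0_{A_+}(M), \reg M/TM\}$.
\item The Hilbert function of $M$ agrees with its Hilbert polynomial in degrees greater than $\reg M$. In particular $\deg h_I \leq d + \reg \gr_I(R)$ in \eqref{eq.hpoly}.
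\end{enumerate}

\subsection{Reductions}

The next lemma is a weak form of a bound of Vasconcelos \cite{Vasconcelos}. We recall the short proof.

\begin{lemma}\label{lem.reduction}
Suppose $(R,\m)$ is Cohen-Macaulay of dimension $d \geq 1$ with infinite residue field, and $I$ is $\m$-primary of multiplicity $e$. There is a parameter ideal $Q \subseteq I$ such that $I^{r+1} = QI^r$ for all $r \geq d(e-1)$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d$ generate a minimal reduction of $I$ and set $R' = R/(x_1,\dots,x_{d-1})^{n+1}$. This ring is Cohen-Macaulay of dimension one. Since $(x_1,\dots,x_{d-1})^{n+1} \subseteq \m I^n$, we have
\[
\mu(I^n) = \mu(I^nR') \leq \ell(I^nR'/x_dI^nR') = \ell(R'/x_dR') = e\binom{n+d-1}{d-1}.
\]
For $n = d(e-1)+1$, the right side is less than $\binom{n+d}{d}$. The theorem of Eakin and Sathaye \cite{EakinSathaye} says that if $\mu(I^n) < \binom{n+d}{d}$, then $I^n = QI^{n-1}$ for some ideal $Q \subseteq I$ generated by $d$ elements.
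\end{proof}

\subsection{Rational singularities}

An integral scheme $X$, essentially of finite type over a field of characteristic zero, has \emph{rational singularities} if $\cO_X \to \mathbb{R}\pi_*\cO_Y$ is an isomorphism for one, and hence every, resolution $\pi : Y \to X$. In that case $X$ is normal and Cohen-Macaulay, and $\mathbb{R}\pi_*\omega_Y \cong \omega_X$ \cite[Section 5.1]{KollarMori}. Normal toric varieties have rational singularities \cite{KKMS}, and they are Cohen-Macaulay over every field \cite{Hochster}.

\section{Upper bounds for Cohen-Macaulay rings}

We begin with a version of the argument of \cite{CavigliaSbarra,ChardinFallNagel}. We keep track of the torsion modules that appear, because they also control the Hilbert coefficients.

\begin{setting}\label{set.graded}
Let $A = A_0[T_1,\dots,T_d]$ with $d \geq 1$, where $A_0$ is Artinian local with infinite residue field. Let $r \geq 1$, and let $F$ be a finitely generated graded $A$-module on which $T_1,\dots,T_d$ is a regular sequence. Assume that $F/A_+F$ has length $L$ and lives in degrees $1,\dots,r$. Let $N \subseteq F$ be a submodule generated in degrees at most $r$, and set $M = F/N$.

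Write $M^{(i)} = M/(T_{i+1},\dots,T_d)M$ for $0 \leq i \leq d$, and $K^{(i)} = 0:_{M^{(i)}} T_i$ for $1 \leq i \leq d$. After a general linear change of variables, we may and do assume that each $K^{(i)}$ has finite length.
\end{setting}

\begin{lemma}\label{lem.squaring}
In Setting \ref{set.graded}, put $\beta_i = (r+L)^{2^{i-1}}$. Then for $1 \leq i \leq d$,
\[
\reg M^{(i)} \leq \beta_i \qquad \text{and} \qquad \ell(K^{(i)}) \leq \beta_i - 1.
\]
\end{lemma}

\begin{proof}
Write $\lambda_i = \ell(K^{(i)})$, $\sigma_i = \max\{r, \reg M^{(i)}\}$ and $U^{(i)} = H^0_{A_+}(M^{(i)})$. Note that $\sigma_0 = r$ and $K^{(i)} = 0:_{U^{(i)}} T_i$.

We first claim that
\begin{equation}\label{eq.regstep}
\sigma_i \leq \sigma_{i-1} + \lambda_i.
\end{equation}
The Koszul complex of $T_i$ on $M^{(i)}$ has homology $K^{(i)}(-1)$ in degree one and $M^{(i-1)}$ in degree zero. Tensoring with the Koszul complex on $T_1,\dots,T_{i-1}$ gives an exact sequence
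\[
H_2(T_1,\dots,T_{i-1};M^{(i-1)}) \to \big(K^{(i)}/A_+K^{(i)}\big)(-1) \to H_1(T_1,\dots,T_i;M^{(i)}).
\]
The left term lives in degrees at most $\sigma_{i-1}+2$ by (R1). Next, $M^{(i)}$ is the quotient of $F/(T_{i+1},\dots,T_d)F$, on which $T_1,\dots,T_i$ is a regular sequence, by a submodule $N'$ generated in degrees at most $r$. So the right term embeds in $N'/A_+N'$ and lives in degrees at most $r$. It follows that $K^{(i)}$ is generated in degrees at most $\sigma_{i-1}+1$.

Above its generating degrees, a module that vanishes in one degree vanishes in all later degrees. As $K^{(i)}$ has length $\lambda_i$, we get $\topdeg K^{(i)} \leq \sigma_{i-1}+\lambda_i$. The top component of $U^{(i)}$ lies in $K^{(i)}$, so \eqref{eq.regstep} follows from (R2).

Now $T_i$ is a nonzerodivisor on $M^{(i)}/U^{(i)}$, so $U^{(i)}/T_iU^{(i)}$ embeds in $M^{(i-1)}$, and hence in $U^{(i-1)}$. Since $U^{(i)}$ has finite length,
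\[
\lambda_i = \ell(U^{(i)}/T_iU^{(i)}) \leq \ell(U^{(i-1)}).
\]
For $i=1$ this gives $\lambda_1 \leq L$. For $i \geq 1$, the module $U^{(i)}$ lives in degrees $1,\dots,\sigma_i$, so it is killed by $T_i^{\sigma_i}$ and has length at most $\sigma_i\lambda_i$. Therefore $\lambda_{i+1} \leq \sigma_i\lambda_i$.

We have shown that $\lambda_1 \leq \beta_1 - 1$ and $\sigma_1 \leq \beta_1$. If $\lambda_i \leq \beta_i - 1$ and $\sigma_i \leq \beta_i$, then $\lambda_{i+1} \leq \beta_i^2 - \beta_i$, and $\sigma_{i+1} \leq \beta_i^2$ by \eqref{eq.regstep}. The lemma follows by induction.
\end{proof}

\begin{theorem}\label{thm.upper}
Suppose $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d \geq 1$ and $I$ is an $\m$-primary ideal of multiplicity $e$. Then
\[
\reg \gr_I(R) \leq (2de^2)^{2^{d-1}} \qquad \text{and} \qquad |e_i(I)| \leq 5\,(ie^2)^{2^{i-1}} \quad \text{for } 1 \leq i \leq d.
\]
\end{theorem}

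\begin{proof}
Passing to $R[X]_{\m R[X]}$, we may assume that the residue field is infinite. If $e = 1$, then $R$ is regular, $I = \m$, and there is nothing to prove. So assume $e \geq 2$.

Take $Q = (x_1,\dots,x_d)$ as in Lemma \ref{lem.reduction}, so that $\ell(R/Q) = e$, and set $Q^j = R$ for $j \leq 0$. For $r \geq d(e-1)$ we have $I^n \subseteq Q^{n-r}$ for all $n$, and we define
\[
F = \bigoplus_{n \geq 1} Q^{n-r}/Q^n, \qquad N = \bigoplus_{n \geq 1} I^n/Q^n, \qquad M[r] = F/N = \bigoplus_{n \geq 1} Q^{n-r}/I^n.
\]
These are graded modules over $(R/Q^r)[T_1,\dots,T_d]$, where $T_j$ multiplies by $x_j$ and raises the degree by one.

The submodules $\bigoplus_n Q^{n-j}/Q^n$, for $0 \leq j \leq r$, filter $F$ with quotients $\gr_Q(R)(-j)$ for $1 \leq j \leq r$. Moreover $\gr_Q(R) \cong (R/Q)[T_1,\dots,T_d]$. Hence $T_1,\dots,T_d$ is a regular sequence on $F$, and the quotient has length $er$ and lives in degrees $1,\dots,r$. The module $N$ is generated in degrees at most $r$ by the choice of $Q$. We are therefore in Setting \ref{set.graded}, with $\beta_1 = r(e+1)$.

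For the regularity, take $r = de-1$. There is an exact sequence
\[
0 \to \gr_I(R) \to M[r+1](1) \to M[r] \to 0,
\]
which in degree $n$ is $0 \to I^n/I^{n+1} \to Q^{n-r}/I^{n+1} \to Q^{n-r}/I^n \to 0$. Since $Q$ is a reduction of $I$, the regularity of $\gr_I(R)$ can be computed with respect to $T_1,\dots,T_d$. By Lemma \ref{lem.squaring},
\[
\reg \gr_I(R) \leq \max\{\reg M[r+1]-1,\ \reg M[r]+1\} \leq \big(de(e+1)\big)^{2^{d-1}} \leq (2de^2)^{2^{d-1}}.
\]

For the coefficients, \eqref{eq.superficial} reduces us to the case $i = d$. Take $r = d(e-1)$ and $M = M[r]$, so that $\beta_1 < de^2$. We have $\ell(R/I^n) = \ell(R/Q^{n-r}) + \ell(M_n)$, and so \eqref{eq.hpoly} gives
\[
t\,h_I(t) = e\,t^{r+1} + (1-t)^{d+1}H_M(t).
\]
Also $(1-t)H_{M^{(j)}} = H_{M^{(j-1)}} - tH_{K^{(j)}}$ for $1 \leq j \leq d$. Combining these identities,
\[
h_I(t) = e\,t^r + (1-t)\,t^{-1}H_{M^{(0)}}(t) - \sum_{j=1}^d (1-t)^jH_{K^{(j)}}(t).
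\]
If $p(t)$ is a polynomial of degree at most $\sigma$ with nonnegative coefficients, then its coefficient of $(t-1)^a$ lies between $0$ and $p(1)\sigma^a/a!$. The module $M^{(0)}$ has length at most $er$ and lives in degrees $1,\dots,r$. By Lemma \ref{lem.squaring}, the length and the top degree of $K^{(j)}$ are at most $\beta_j$. Hence
\[
|e_d(I)| \leq 2e\,r^d + \sum_{j=1}^d \frac{\beta_j^{\,d-j+1}}{(d-j)!}.
\]
Because $a+1 \leq 2^a$ for all $a \geq 0$, we have $\beta_j^{\,d-j+1} \leq \beta_d$ and $er^d \leq \beta_1^d \leq \beta_d$. Thus $|e_d(I)| \leq 5\beta_d$, as desired.
\end{proof}

\section{Rational singularities that record the powers of an ideal}

In this section we turn a list of homogeneous elements into a local ring. The multiplicity of this ring is controlled by the degrees of the elements, while its Hilbert series depends on the ideal they generate.

\begin{definition}\label{def.ring}
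Let $B$ be a standard graded Cohen-Macaulay domain over a field $k$. Let $\mathbf f = f_1,\dots,f_c$ be nonzero homogeneous elements of degrees $l_1,\dots,l_c \geq 1$. Introduce variables $x_{j,0},\dots,x_{j,l_j}$ for each $j$, and put $X_j = x_{j,0}\cdots x_{j,l_j}$. We define
\[
\widetilde R(\mathbf f) = B[x_{j,a}]\big/(X_1-f_1,\dots,X_c-f_c),
\]
and we let $R(\mathbf f)$ be its localization at the maximal ideal $\m$ generated by $B_+$ and the $x_{j,a}$. We also write
\[
l = l_1+\dots+l_c \qquad \text{and} \qquad \theta(t) = \prod_{j=1}^c (1+t+\dots+t^{l_j}).
\]
\end{definition}

Note that $X_j$ has degree one more than $f_j$. Call a monomial $x^\alpha$ \emph{reduced} if it is divisible by no $X_j$. The reduced monomials form a basis of $k[x_{j,a}]$ over $k[X_1,\dots,X_c]$, and hence a basis of $\widetilde R(\mathbf f)$ over $B$.

\begin{proposition}\label{prop.rational}
The ring $R(\mathbf f)$ is a Cohen-Macaulay domain of dimension $\dim B + l$. If $k$ has characteristic zero and $B$ has rational singularities, then so does $R(\mathbf f)$.
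\end{proposition}

\begin{proof}
Write $\widetilde R = \widetilde R(\mathbf f)$. The map $B \to \widetilde R$ is flat, and its fibers are complete intersections of dimension $l$. Its generic fiber is a Laurent polynomial ring, since the $f_j$ are nonzero. This proves the first statement.

For the second, let $Y \to \Spec B$ be a resolution on which the divisor of $f_1\cdots f_c$ has simple normal crossings support. Set $Y' = Y \times_{\Spec B} \Spec \widetilde R$. Then $Y'$ is integral, since it is flat over $Y$ with integral generic fiber, and $Y' \to \Spec \widetilde R$ is proper and birational. By flat base change,
\[
\RG(Y',\cO_{Y'}) \cong \RG(Y,\cO_Y) \otimes_B \widetilde R \cong \widetilde R.
\]
It therefore suffices to show that $Y'$ has rational singularities.

Locally on $Y$ there are \'etale coordinates $z_1,\dots,z_m$ in which each $f_j$ is a unit times a monomial $z^{a_j}$. After absorbing the units into the variables $x_{j,0}$, we see that $Y'$ is locally \'etale over the spectrum of
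\[
\Sigma = k[z,x]/(X_1 - z^{a_1},\dots,X_c-z^{a_c}).
\]
This is an affine monoid ring. Each element of the group generated by the monoid has a unique normal form $z^\nu x^\alpha$ with $\nu \in \mathbb{Z}^m$ and $x^\alpha$ reduced, and it belongs to the monoid exactly when $\nu \geq 0$. A positive power of a normal form is again a normal form, so the monoid is saturated. Thus $\Spec \Sigma$ is a normal toric variety, and so it has rational singularities.
\end{proof}

\begin{proposition}\label{prop.series}
Let $\fa = (\mathbf f) \subseteq B$, with $\fa^j = B$ for $j \leq 0$, and set $\cF^n = \bigoplus_{s \geq 0} [\fa^{n-s}]_s \subseteq B$. Then $R = R(\mathbf f)$ satisfies
\[
\sum_{n \geq 1} \ell(R/\m^n)\,t^n = \frac{\theta(t)}{(1-t)^l}\sum_{n \geq 1} \ell(B/\cF^n)\,t^n.
\]
In particular, $e(R) \leq \theta(1)\,e(B)$.
\end{proposition}

\begin{proof}
We may compute in $\widetilde R(\mathbf f)$. There $\m^n$ is spanned over $k$ by the elements
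\[
g\,X^\nu x^\alpha = g\,f^\nu x^\alpha,
\]
where $g \in B$ is homogeneous, $x^\alpha$ is reduced, and $\deg g + \sum_j \nu_j(l_j+1) + |\alpha| \geq n$. If $s = \deg(gf^\nu)$, this inequality says $|\nu| \geq n-|\alpha|-s$. Hence
\[
\m^n = \bigoplus_{x^\alpha \text{ reduced}} \cF^{\,n-|\alpha|}\,x^\alpha.
\]
The formula follows, since the sum of $t^{|\alpha|}$ over the reduced monomials is $\theta(t)/(1-t)^l$. The bound on $e(R)$ follows because $B_{\geq n} \subseteq \cF^n$.
\end{proof}

The powers of $\fa$ are difficult to compute in general. We avoid computing them by comparing two ideals whose higher powers coincide.

\begin{proposition}\label{prop.comparison}
Let $B'$ be a standard graded Cohen-Macaulay domain over $k$, and let $g_1,\dots,g_6,\gamma \in B'$ be nonzero homogeneous elements of positive degree. Set
\[
J = (g_1,\dots,g_6), \qquad \Lambda = (J+\gamma B')/J, \qquad B = B'[u,v], \qquad i = \dim B.
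\]
Let $\mathbf f$ be the list of $17$ elements of $B$ given by
\[
u^2v^2g_j,\ \ v^4g_j \quad (1 \leq j \leq 6), \qquad u^4\gamma,\ \ u^3v\gamma,\ \ uv^3\gamma,\ \ v^4\gamma,\ \ v^4\gamma,
\]
and let $\mathbf f'$ be the list obtained by replacing the repeated last entry with $u^2v^2\gamma$. Then
\[
h_{R(\mathbf f)}(t) - h_{R(\mathbf f')}(t) = t^4(1-t)^{i+1}\,\theta(t)\,H_\Lambda(t).
\]
\end{proposition}

\begin{proof}
The two lists have the same degrees, so they give the same $l$ and $\theta$. Write $\fa = (\mathbf f)$, $\eta = u^2v^2\gamma$ and $\fa' = (\mathbf f') = \fa + (\eta)$. We have
\[
\eta \cdot u^2v^2g_j = (u^4\gamma)(v^4g_j) \qquad \text{and} \qquad \eta \cdot v^4g_j = (v^4\gamma)(u^2v^2g_j).
\]
Also $(u^4,u^3v,uv^3,v^4)^2 = (u,v)^8$, so $\eta \cdot (u,v)^4\gamma \subseteq \fa^2$. Hence $\eta\,\fa \subseteq \fa^2$ and $\eta^2 \in \fa^2$. It follows that $(\fa')^j = \fa^j$ for every $j \geq 2$.

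The module $\fa'/\fa$ is generated by $\eta$, and $u\eta, v\eta \in \fa$. The component of $\fa$ of bidegree $(2,2)$ in $(u,v)$ is $u^2v^2J$. Therefore $\fa'/\fa \cong \Lambda(-4)$.

Let $\cF^n \subseteq \cF'^n$ be the filtrations attached to $\fa$ and $\fa'$ in Proposition \ref{prop.series}. By the above, they can differ only in degree $n-1$, where the quotient is $[\fa'/\fa]_{n-1}$. Thus
\[
\sum_{n \geq 1} \ell(\cF'^n/\cF^n)\,t^n = t^5H_\Lambda(t).
\]
Both rings have dimension $i+l$, so the result follows from Proposition \ref{prop.series} and \eqref{eq.hpoly}.
\end{proof}

\section{Doubly exponential examples}

Throughout this section $k$ is a field and $\delta \geq 1$ is an integer. It remains to find data as in Proposition \ref{prop.comparison} for which $\Lambda$ has dimension one and very large multiplicity.

\subsection{Repeated squaring}

The following lemma is our version of the constructions in \cite{MayrMeyer,Yap}. The three copies of the module in the inductive step load a counter, run a loop, and unload a second counter.

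\begin{lemma}\label{lem.counter}
For $n \geq 0$, let $P_n$ be a polynomial ring over $k$ in $2n$ variables, and let $\n_n$ be the ideal they generate. There is a $P_n[z]$-module $M_n$ presented by a matrix with entries of degree at most one and with at most $3^n(\delta+2)$ rows and columns, such that two of its generators $s$ and $f$ satisfy
\[
s = z^{\delta^{2^n}}f \qquad \text{and} \qquad \Ann(f) \subseteq \n_nP_n[z].
\]
\end{lemma}

\begin{proof}
Let $M_0$ have generators $m_0,\dots,m_\delta$ and relations $m_j = zm_{j-1}$, and take $f = m_0$ and $s = m_\delta$. This module is free on $f$.

Suppose $M_n$ has been constructed, and write $K = \delta^{2^n}$. Set $P_{n+1} = P_n[a,b]$ and $T = P_{n+1}[z]$. For $w \in \{a,b,z\}$, let $M^w$ be the base change of $M_n$ along the $P_n$-algebra map $P_n[z] \to T$ sending $z$ to $w$. Let $s_w, f_w \in M^w$ be the images of $s$ and $f$. These base changes are flat, so
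\[
s_w = w^Kf_w \qquad \text{and} \qquad \Ann_T(f_w) \subseteq \n_nT.
\]
Define
\[
M_{n+1} = (M^a \oplus M^b \oplus M^z)\big/\big\langle f_a-f_b,\ \ s_z-af_a,\ \ f_z-bf_a \big\rangle,
\]
with distinguished generators $s' = s_a$ and $f' = s_b$. In $M_{n+1}$ we have $af_a = z^Kf_z = bz^Kf_a$, and so
\[
s' = a^Kf_a = b^Kz^{K^2}f_b = z^{K^2}f'.
\]

To bound the annihilator of $f'$, consider the submodule $E = Tf_a \oplus Tf_b \oplus Tf_z$ of the direct sum. It contains the three new relations, so its quotient $\overline E$ by them is a submodule of $M_{n+1}$, and $f' \in \overline E$. Let
\[
\overline T = T/(\n_n,\ a-bz^K) \cong k[b,z].
\]
Since the annihilators of the $f_w$ lie in $\n_nT$, there is a $T$-linear map $E \to \overline T$ with $f_a, f_b \mapsto 1$ and $f_z \mapsto b$. It kills the three relations, and it sends $f'$ to the nonzero element $b^K$ of the domain $\overline T$. Hence
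\[
\Ann(f') \subseteq (\n_n,\ a-bz^K) \subseteq \n_{n+1}T.
\]

Finally, by induction $M_n$ has $3^n(\delta+1)$ generators and $3^n(\delta+\tfrac32)-\tfrac32$ relations.
\end{proof}

\begin{setting}\label{set.matrix}
Fix $i \geq 9$, and put
\[
N = i-9, \qquad n = \lfloor N/2 \rfloor, \qquad K = \delta^{2^n}, \qquad p = 3^n(\delta+2)+N+1, \qquad D = p+1.
\]
Let $S = k[y_1,\dots,y_N,z,z_0]$, with the standard grading.
\end{setting}

\begin{lemma}\label{lem.matrix}
In Setting \ref{set.matrix}, there is a nonzero $p \times p$ matrix $\varphi$ of linear forms over $S$ such that the class $\varepsilon$ of the first basis vector in $\coker \varphi$ satisfies
\[
S\varepsilon \cong k[z,z_0]/\fq
\]
for a nonzero homogeneous ideal $\fq \subseteq (z^K)$. In particular, $H_{S\varepsilon}(t) = \kappa(t)/(1-t)$ for a polynomial $\kappa$ with $\kappa(1) \geq K$ and $\deg \kappa \geq K-1$.
\end{lemma}

\begin{proof}
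Identify the variables of $P_n$ with $y_1,\dots,y_{2n}$. Extend $M_n$ to $k[y_1,\dots,y_N,z]$, and impose the further relations $s = 0$ and $y_1f = \dots = y_Nf = 0$. All of these lie in the submodule generated by $f$. So, by Lemma \ref{lem.counter}, in the resulting module $f$ generates a copy of
\[
k[y,z]\big/\big(\Ann(f),\ z^K,\ y_1,\dots,y_N\big) = k[z]/(z^K).
\]
List $f$ first among the generators. Multiply the constant terms of the presentation matrix by $z_0$, and add zero rows and columns to obtain a $p \times p$ matrix $\varphi$ of linear forms.

The relations $y_j\varepsilon = 0$ are among the columns of $\varphi$. Hence $S\varepsilon \cong k[z,z_0]/\fq$ for some homogeneous ideal $\fq$. Setting $z_0 = 1$ is an exact functor on graded $S$-modules, so it takes $\fq$ to $(z^K)$. Therefore $0 \neq \fq \subseteq (z^K)$.

It follows that $S\varepsilon$ has dimension one and multiplicity at least $K$. Its Hilbert function agrees with that of $k[z,z_0]$ in degrees less than $K$, so $\kappa(t) \equiv 1+t+\dots+t^{K-1} \pmod{t^K}$.
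\end{proof}

\subsection{Encoding the matrix in an ideal}

Let $V_1 \subseteq k[w_1,w_2]$ and $V_2 \subseteq k[w_3,w_4,w_5]$ be the $D$th Veronese subrings, graded so that the forms of degree $D$ have degree one. Set
\[
B' = S \otimes_k V_1 \otimes_k V_2.
\]
This is a standard graded normal toric ring of dimension $i-2$ and multiplicity $D^3$. Consider the monomials
\[
\xi_a = w_1^aw_2^{D-a} \quad (1 \leq a \leq p), \qquad \zeta_b = w_3^bw_4^{p-b}w_5 \quad (0 \leq b \leq p), \qquad \tau = w_3^pw_4^pw_5^2.
\]
With $\varphi$ as in Lemma \ref{lem.matrix}, define
\begin{equation}\label{eq.encoding}
\Phi = \sum_{a,b=1}^p \varphi_{ab}\,\xi_a\,\zeta_{p-b}, \qquad \gamma = \xi_1\tau, \qquad J = (w_1^D,\dots,w_5^D,\Phi) \subseteq B'.
\end{equation}
The elements $\Phi$ and $\gamma$ are nonzero of degree three in $B'$.

\begin{lemma}\label{lem.encoding}
The annihilator in $S$ of the class of $\gamma$ in $B'/J$ is $\Ann_S(\varepsilon)$. Moreover, $(J+\gamma B')/J \cong S\varepsilon(-3)$.
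\end{lemma}

\begin{proof}
Let $\overline B = B'/(w_1^D,\dots,w_5^D)$. It is a free $S$-module on the monomials of $V_1 \otimes V_2$ in which every exponent is at most $p$. Give it a $\mathbb{Z}^3$-grading by the degree in $V_1$, the degree in $V_2$, and the exponent of $w_5$. Then $\Phi$ has degree $(1,1,1)$ and $\gamma$ has degree $(1,2,2)$.

The component of degree $(0,1,1)$ has $S$-basis $\zeta_0,\dots,\zeta_p$, and the component of degree $(1,2,2)$ has $S$-basis $\xi_1\tau,\dots,\xi_p\tau$. In $\overline B$, the product $\zeta_b\zeta_{b'}$ equals $\tau$ if $b+b' = p$ and is zero otherwise. Hence
\[
\zeta_0\Phi = 0 \qquad \text{and} \qquad \zeta_b\Phi = \sum_{a=1}^p \varphi_{ab}\,\xi_a\tau \quad (1 \leq b \leq p).
\]
So the component of $B'/J$ of degree $(1,2,2)$ is isomorphic to $\coker \varphi$, with $\gamma$ corresponding to $\varepsilon$. This proves the first statement.

For the second, multiply $\gamma$ by a monomial of positive degree in $V_1$ or $V_2$. The result always has an exponent that is at least $D$, so it vanishes in $\overline B$. Thus $\gamma$ generates $(J+\gamma B')/J$ as an $S$-module.
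\end{proof}

\subsection{The lower bounds}

\begin{theorem}\label{thm.lower}
In Setting \ref{set.matrix}, there are Cohen-Macaulay local domains $(R,\m)$ and $(R',\m')$, essentially of finite type over $k$, of dimension $i+99$ and multiplicity at most $6^{10}8^7D^3$, such that
\[
\max\{|e_i(R)|, |e_i(R')|\} \geq K \quad \text{and} \quad \max\{\reg \gr_\m(R), \reg \gr_{\m'}(R')\} \geq K.
\]
If $k$ has characteristic zero, then $R$ and $R'$ have rational singularities.
\end{theorem}

Since $D$ is at most $\delta$ times a constant depending on $i$, this is Theorem B(a).

\begin{proof}
Apply Proposition \ref{prop.comparison} to the data \eqref{eq.encoding}, and set $R = R(\mathbf f)$ and $R' = R(\mathbf f')$. The ring $B = B'[u,v]$ is a normal toric ring of dimension $i$ and multiplicity $D^3$. Each list has ten entries of degree five and seven entries of degree seven, so $l = 99$ and $\theta(1) = 6^{10}8^7$. The statements about dimension, singularities and multiplicity now follow from Propositions \ref{prop.rational} and \ref{prop.series}.

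By Lemmas \ref{lem.matrix} and \ref{lem.encoding}, we have $H_\Lambda(t) = t^3\kappa(t)/(1-t)$. Therefore
\[
h_R(t)-h_{R'}(t) = t^7(1-t)^i\,\theta(t)\,\kappa(t).
\]
Comparing coefficients of $(t-1)^i$ gives
\[
|e_i(R)-e_i(R')| = \theta(1)\kappa(1) \geq 2K,
\]
which proves the first inequality. The difference $h_R-h_{R'}$ has degree at least $(i+99)+K$, so the same is true of $h_R$ or of $h_{R'}$. The second inequality follows from (R3).
\end{proof}

The Veronese rings served only to keep the dimension independent of $\delta$. Without them we obtain complete intersections.

\begin{theorem}\label{thm.ci}
In Setting \ref{set.matrix}, suppose $k$ is infinite. There is a local complete intersection $R$, essentially of finite type over $k$, of dimension $i$ and codimension at most $17$, with $e(R) \leq (3D+5)^{17}$ and $|e_i(R)| \geq K$.
\end{theorem}

\begin{proof}
Let $B'' = S[w_1,\dots,w_5]$ with its standard grading. Regard the elements in \eqref{eq.encoding} as elements of $B''$, where they are homogeneous of degree at most $3D$. Set $\Lambda = (JB''+\gamma B'')/JB''$.

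The ring $B'$ is a direct summand of $B''$ as a $B'$-module, so $JB'' \cap B' = J$. By Lemma \ref{lem.encoding}, the $S$-submodule of $\Lambda$ generated by $\gamma$ is isomorphic to a shift of $S\varepsilon$. The cyclic module $\Lambda$ is killed by $\Ann_S(\varepsilon)$ and by $w_1^D,\dots,w_5^D$. It therefore has dimension one, and $H_\Lambda(t) = \kappa'(t)/(1-t)$ for a polynomial $\kappa'$ with $\kappa'(1) \geq K$.

Now apply Proposition \ref{prop.comparison} to $B''$. The ring $B''[u,v]$ is a polynomial ring of dimension $i$, so $R(\mathbf f)$ and $R(\mathbf f')$ are complete intersections defined by $17$ equations. Every $l_j$ is at most $3D+4$, so their multiplicities are at most $(3D+5)^{17}$. Their $i$th Hilbert coefficients differ by $\theta(1)\kappa'(1) \geq 2K$.

Choose the one with $|e_i| \geq K$, and cut it down to dimension $i$ by general linear forms. The result is a complete intersection of codimension at most $17$, and by \eqref{eq.superficial} it has the same $e_0$ and $e_i$.
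\end{proof}

\begin{corollary}\label{cor.exponents}
For $i \geq 9$ and $d \geq 108$ we have
\[
\tfrac13\, 2^{\lfloor (i-9)/2 \rfloor} \leq \alpha_i \leq 2^i \qquad \text{and} \qquad \tfrac13\, 2^{\lfloor (d-108)/2 \rfloor} \leq \rho_d \leq 2^d.
\]
The lower bounds remain true if one considers only rational singularities over $\mathbb{C}$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem \ref{thm.upper}. Suppose that $|e_i(R)| \leq C'e(R)^\alpha$ for all rational singularities over $\mathbb{C}$ of dimension $i+99$. By Theorem \ref{thm.lower} we have $\delta^{2^n} \leq C'(C\delta^3)^\alpha$ for every $\delta$, with $C$ independent of $\delta$. Letting $\delta \to \infty$ gives $3\alpha \geq 2^n$. The same argument with $i = d-99$ applies to the regularity.
\end{proof}

\section{Blowups with rational singularities}

We now show that the growth above disappears when the blowup is also rational. The proof reads the Hilbert polynomial at negative integers by duality. It is in the spirit of Lipman's work on adjoint ideals in regular local rings \cite{Lipman}.

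\begin{theorem}\label{thm.linear}
Suppose $(R,\m)$ is a local ring of dimension $d \geq 1$, essentially of finite type over a field of characteristic zero. Let $I$ be an $\m$-primary ideal of multiplicity $e$, with blowup $X \to \Spec R$. If $R$ and $X$ have rational singularities, then $e_d(I) = 0$ and $|e_i(I)| \leq 8^de$ for $0 \leq i \leq d$.
\end{theorem}

\begin{proof}
Write $I\cO_X = \cO_X(-E)$ and $J_n = \Gamma(X,\omega_X(-nE))$, and compute Euler characteristics using lengths over $R$. Let $\pi : Y \to X$ be a resolution. We have $\RG(X,\cO_X) \cong R$, $\mathbb{R}\pi_*\omega_Y \cong \omega_X$ and $J_0 = \omega_R$. Since $-E$ is nef over $R$, the relative Kawamata-Viehweg vanishing theorem on $Y$ \cite[Corollary 2.68]{KollarMori} gives
\[
H^j(X,\omega_X(-nE)) = 0 \quad \text{for all } j > 0 \text{ and } n \geq 0.
\]

The Hilbert polynomial of $\gr_I(R)$ is
\[
P(n) = \chi(\cO_E(-nE)) = \sum_{i=0}^{d-1}(-1)^ie_i(I)\binom{n+d-1-i}{d-1-i}.
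\]
For $n \gg 0$ we have $\ell(R/I^n) = \chi(\cO_{nE}) = P(0)+\dots+P(n-1)$. As a polynomial in $n$, this has constant term zero, which says that $e_d(I) = 0$.

The scheme $E$ is Cohen-Macaulay of dimension $d-1$, with dualizing sheaf $\omega_X(E)|_E$. By Serre duality and the vanishing above, for every $n \geq 0$ we have
\[
\psi(n) := \sum_{i=0}^{d-1} e_i(I)\binom{n}{d-1-i} = (-1)^{d-1}P(-n-1) = \chi\big(\omega_X(-nE)|_E\big) = \ell(J_n/J_{n+1}).
\]
If $Q$ is a minimal reduction of $I$, then $Q^{n+1}\omega_R \subseteq J_{n+1} \subseteq J_n \subseteq \omega_R$. Since $\omega_R$ is maximal Cohen-Macaulay of rank one, it follows that $0 \leq \psi(n) \leq e\binom{n+d}{d}$. Finally, for $0 \leq a \leq d-1$, the coefficient $e_{d-1-a}(I)$ is the $a$th finite difference of $\psi$ at zero. Hence
\[
|e_{d-1-a}(I)| \leq 2^a\binom{a+d}{d}e \leq 8^de. \qedhere
\]
\end{proof}

\section{Further questions}

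Each hyperplane section in Lemma \ref{lem.squaring} squares the upper bound, whereas each squaring in Lemma \ref{lem.counter} uses two variables. This accounts for the gap in Corollary \ref{cor.exponents}.

\begin{question}
Do the limits of $\alpha_i^{1/i}$ and $\rho_d^{1/d}$ exist, and if so, what are their values?
\end{question}

The rational singularities in Theorem \ref{thm.lower} have large dimension and large singular locus. They give no information about the first cases beyond Artin's theorem.

\begin{question}
Does the lower bound in Corollary \ref{cor.exponents} persist, with other constants, for isolated rational singularities? What are the optimal exponents for rational singularities of dimension three?
\end{question}

Finally, the ideals $\fa$ and $\fa'$ in Proposition \ref{prop.comparison} have the same integral closure. Our method therefore does not address the normal Hilbert coefficients, which are defined using the filtration $\overline{I^n}$.

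\begin{question}
For rational singularities of dimension $d$, are the normal Hilbert coefficients of an $\m$-primary ideal bounded by a power of its multiplicity whose exponent is polynomial in $d$?
\end{question}

\end{document}
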